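\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Am}{\mathbb{A}^m}
\newcommand{\perf}{\mathfrak{perf}\,}
\newcommand{\coh}{\mathfrak{coh}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HDR}{\mathrm{H}_{\mathrm{DR}}}
\newcommand{\pH}{{}^p\mathrm{H}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
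\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eo}{\mathsf{ev}/\mathsf{od}}
\newcommand{\keo}{k\ \mathrm{even/odd}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\title{Exponentially twisted cyclic homology of singular schemes and quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shklyarov proved that the periodic cyclic homology of a smooth variety, twisted by the exponential of a collection of functions, is the Laplace transform of their Gauss-Manin system. We remove the smoothness assumption and extend the theorem to quotient stacks with arbitrary linear stabilizers. In each case the twisted homology is computed as a module over the Weyl algebra. Over $\C$ it is the Laplace transform of the Gauss-Manin system of equivariant topological K-theory. The derived invariance of these systems follows.
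\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a scheme of finite type over a field $\K$ of characteristic 0. By \cite{FT,We,K1}, the periodic cyclic homology of the dg category $\perf X$ of perfect complexes is the even/odd de Rham cohomology of $X$. Singularities are allowed here, provided de Rham cohomology is defined so as to agree with singular cohomology when $\K=\C$.

Regular functions $f=(f_1,\ldots,f_m)$ on $X$ make $\perf X$ linear over $\K[t]=\K[t_1,\ldots,t_m]$. Shklyarov \cite{Sh} attached to every dg $\K[t]$-category its twisted periodic cyclic homology, a $\mathbb Z/2$-graded module over the Weyl algebra $A_m$. His main result \cite[Thm.~4.2]{Sh} is that for \emph{smooth quasi-projective} $X$
\begin{equation}\label{sh}
\HP_{\eo}(\perf X,f)\simeq\bigoplus_{\keo}\mathbb H^k\Big(\Omega^*_X[\tau],\,d-\sum\tau_i\,df_i\Big).
\end{equation}
The right-hand side is the Laplace transform of the Gauss-Manin system of $f$. He proposed the left-hand side as a substitute for this system on more general spaces, but did not compute it there. That computation is the subject of this paper.

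We first show (Theorem \ref{mt1}) that for \emph{every} scheme of finite type
\begin{equation}\label{i1}
\HP_{\eo}(\perf X,f)\simeq\bigoplus_{\keo}\mathbb H^k_{\rm cdh}\Big(X;\,\Omega^*[\tau],\,d-\sum\tau_i\,df_i\Big).
\end{equation}
Over $\C$ the $k$-th summand is the Laplace transform of the regular holonomic $\mathcal D$-module corresponding to the perverse sheaf $\pH^k(\mathrm Rf_*\C_X)$. For quasi-projective $X$ the bounded derived category of coherent sheaves gives the same answer with the dualizing complex in place of $\C_X$.

We then consider stacks $\cX=[X/G]$, where $X$ is quasi-projective and $G$ is a linear algebraic group. We put no condition on the singularities or the stabilizers, and the twisted homology is usually of infinite length. One may assume $G=GL_n$. If $T$ is the diagonal torus and $W$ is the Weyl group, the result is (Theorem \ref{mt2})
\begin{equation}\label{i2}
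\HP_*(\perf\cX,f)\simeq\mathrm{DR}_T(X,f)^W.
\end{equation}
The module $\mathrm{DR}_T(X,f)$ is glued from the twisted equivariant de Rham cohomology of the fixed loci of all closed subgroups of $T$. The left-hand side is not completed. Over $\C$ the answer has an intrinsic form (Theorem \ref{mt3}). Under the Laplace transform and the Riemann-Hilbert correspondence,
\begin{equation}\label{i3}
\HP_{\eo}(\perf\cX,f)\ \longleftrightarrow\ \pH^{0/1}\big(O\mapsto KU_{G_c}(f^{-1}(O))\otimes\C\big),
\end{equation}
where $O$ runs over the open subsets of $\C^m$ and $G_c\subset G$ is a maximal compact subgroup.

When the stabilizers are finite, (\ref{i2}) reduces to the twisted de Rham cohomology of the inertia stack (Corollary \ref{dm}). All these modules are derived invariants (Corollary \ref{cor}). For example, let $\Gamma\subset SL_n(\C)$ be finite and let $g$ be a function on $\C^n/\Gamma$. Suppose that a crepant resolution is derived equivalent to $[\C^n/\Gamma]$ over $\C^n/\Gamma$. Then the even/odd Gauss-Manin system of $g$ on the resolution is a sum over the conjugacy classes of $\gamma\in\Gamma$. Each term is the part of the Gauss-Manin system of $g|_{(\C^n)^\gamma}$ invariant under the centralizer of $\gamma$.

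We end the Introduction with two comments.

First, for $m>0$ we know of no earlier extension of (\ref{sh}), but our method owes much to the untwisted case $m=0$. There, coherent sheaves and d\'evissage were treated in \cite{Pr,BW,Kh} and smooth quotient stacks in \cite{HP,Ch,To}. Singular stacks whose stabilizers are finite extensions of tori were treated in \cite{Kh,EKS}. We use Goodwillie's filtration argument \cite{Go} and Morrow's descent along infinitesimal thickenings \cite{Mo}, and combine them with resolution of singularities as in \cite{Kh}. The reduction to tori follows \cite{AS,Se,Th}. The idea of assembling equivariant K-theory from the cohomology of fixed loci is taken from \cite{BG,Ro,To}.

Second, there are limits to what we prove. Stacks that are not global quotients are not covered. The comparison (\ref{i3}) is one of cohomology modules, not of complexes. We also do not show that the individual summands in (\ref{i1}) are derived invariants. For $m=0$ that would be the derived invariance of Betti numbers.

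\medskip
\noindent{\bf Conventions.} Complexes are cohomological. Functors and tensor products of sheaves, limits of complexes and total fibers are derived. A \emph{$G$-scheme} is a quasi-projective scheme, possibly non-reduced, with an action of $G$ and a linearized ample line bundle. A \emph{quotient stack} is $[X/G]$ for a $G$-scheme $X$. Schemes and stacks come with a map $f$ to $\Am$, often omitted from the notation. Tori are split, and $R(G)$ is the representation ring tensored with $\K$.

\section{Twisted cyclic homology of dg $\K[t]$-categories}

\subsection{} We recall the construction of \cite[Sect.~3]{Sh}. Let $\cA$ be a dg $\K[t]$-category and let $(C(\cA),b,B)$ be its normalized mixed complex over $\K$. Let $\beta_i$ be the operator that inserts $t_i\cdot\mathrm{id}$ among the bar entries of a chain $a_0[a_1|\ldots|a_n]$ in all possible ways, with Koszul signs. Then $C(\cA)$ is a dg module over the exterior algebra $\Lambda_m$ on $B,\beta_1,\ldots,\beta_m$. For any dg $\Lambda_m$-module $N$ put
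\[
\Tot N=\Big(N[\tau](\!(u)\!)^{\sf gr},\ d_N+uB+u\sum\tau_i\beta_i\Big),\qquad \deg u=2,\quad\deg\tau_i=0.
\]
An element of given degree is a homogeneous Laurent series in $u$. Its coefficients are polynomials in $\tau$, with no common bound on their degrees.

Further natural operators $e_i,E_i$ extend the action on $C(\cA)$ to a dg algebra $\Lambda_m^{\rm ext}$. The operators $\tau_i$ and $\partial_i=\partial/\partial\tau_i-e_i-uE_i$ commute with the differential of $\CP(\cA):=\Tot C(\cA)$. They make its cohomology $\HP_*(\cA)$ an $A_m$-module \cite[Prop.~3.3]{Sh}. To prove that a dg $\K[t]$-functor induces an isomorphism of these modules, only the action of $\Lambda_m$ is needed.

The functor $\Tot$ preserves cones and quasi-isomorphisms. Hence $\CP$ inherits Morita invariance and localization triangles from the Hochschild complex \cite{K2}. In particular it is additive on semiorthogonal decompositions and on triangles of $\K[t]$-linear functors. We view it as a functor on the $\infty$-category of $\K[t]$-linear stable categories \cite{Co}.

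\subsection{} For a scheme or quotient stack $\cX$ we write $\CP(\cX)$ and $\HP_*(\cX)$ for the values on $\perf\cX$. The ring $K_0(\cX)$ acts on $\HP_*(\cX)$ by tensor product. We denote by $\coh\,\cX$ the bounded dg derived category of coherent sheaves, and by $\coh_\cZ\cX$ its subcategory of complexes supported on $\cZ$.

We use the following facts about quotient stacks \cite{BFN,BN}. The derived category of quasi-coherent sheaves is compactly generated by $\perf\cX$. If $\cX=[U/G]$ with $U$ quasi-affine, the bundles $\cO\otimes V$ associated with representations of $G$ are generators. Bimodules over $\perf\cX$ are the same as colimit preserving endofunctors of this derived category, and the same as kernels $\mathcal K$ on $\cX\times\cX$. Hochschild homology with coefficients in $\mathcal K$ is $\RG(\cX,\Delta^*\mathcal K)$. In particular, for reductive $G$,
\begin{equation}\label{loop}
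C(\perf[X/G])\simeq\RG(LX,\cO)^G,\qquad LX:=(G\times X)\times_{X\times X}X,
\end{equation}
naturally with respect to pullbacks. The fiber product is derived, and its first map is $(g,x)\mapsto(gx,x)$. We use these facts only to study underlying complexes.

\subsection{} The functor $\Tot$ commutes with neither limits nor colimits in general. The next lemma gives the cases we need. A tower is \emph{pro-zero} if every term receives the zero map from some later term.

\begin{lemma}\label{lim} Let $c$ be an integer.
\begin{enumerate}
\item[i)] Let $N_1\leftarrow N_2\leftarrow\cdots$ be dg $\Lambda_m$-modules with $\rH^j(N_k)=0$ for $j>c$, such that the towers $\{\rH^j(N_k)\}_k$ are pro-zero. If the maps $\Tot N_{k+1}\to\Tot N_k$ are quasi-isomorphisms, then all $\Tot N_k$ are acyclic.
\item[ii)] The functor $\Tot$ commutes with filtered colimits of dg $\Lambda_m$-modules that have no cohomology in degrees less than $c$.
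\end{enumerate}
\end{lemma}
\pf Let $Q_l(N)$ be the quotient of $\Tot N$ by the subcomplex of series with exponents at least $l$. Then $\Tot N=\lim_lQ_l(N)$.

In case i), $\rH^d(Q_l(N_k))$ has a natural filtration by subquotients of the spaces $\rH^{d-2j}(N_k)[\tau]$ with $j<l$ and $d-2j\le c$. There are finitely many such $j$, so these groups are pro-zero in $k$. Thus $\lim_kQ_l(N_k)=0$ for all $l$. Exchanging limits gives $\lim_k\Tot N_k=0$, and the claim follows.

In case ii), the subcomplex has no cohomology below degree $c+2l$. So in each degree $\Tot$ may be replaced by a fixed $Q_l$, which commutes with filtered colimits. \epf

\begin{lemma}\label{cartan}
Suppose that $\cA$ has an additional grading by weights, preserved by the differential and the composition, and that the $t_i$ have weight $0$. If $C(\cA)_k$ is the part of weight $k\ne0$, then $\Tot C(\cA)_k$ is acyclic.
\end{lemma}
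\pf Let $D$ be the derivation that multiplies a morphism by its weight. The Cartan homotopy formula \cite{Go,Ge} states that
\[
[b+uB,\ e_D+uE_D]=uk\quad\text{on } C(\cA)_k.
\]
Here $e_D$ sends $a_0[a_1|\ldots|a_n]$ to $\pm a_0D(a_1)[a_2|\ldots|a_n]$. The operator $E_D$ is obtained from $B$, which is a sum over cyclic rotations, by applying $D$ to each entry on a prescribed side of $a_0$ in turn.

Both operators anticommute with $\beta_i$, because $D(t_i)=0$. For $e_D$, the only unmatched term contains $D(t_i)$. For $E_D$, inserting $t_i$ into a cyclic word and then cutting it open produces the same words as cutting first and inserting afterwards. The signs are those that occur in $[B,\beta_i]=0$. So the formula holds with the differential of $\Tot$ in place of $b+uB$. The invertible operator $uk$ is therefore null-homotopic. \epf

\section{Descent and d\'evissage}

\subsection{} We begin with nilpotent thickenings.

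\begin{proposition}\label{nil}
Let $\cX_0$ be a closed substack of a quotient stack $\cX$ defined by a nilpotent ideal. Then $\CP(\cX)\to\CP(\cX_0)$ is a quasi-isomorphism.
\end{proposition}
\pf We may assume that the ideal has square zero. Passing to the frame bundle of an ample line bundle, write $\cX=[U/G]$ with $U$ quasi-affine and $G=GL_n\times\mathbb G_m$. Let $A=\Gamma(U,\cO)$ and let $J\subset A$ consist of the sections of the ideal. There is an equivariant map from $\operatorname{Spec}A$ to a representation $V_0$ such that $U$ is the preimage of $V_0\setminus0$.

The affine variety $\{(v,\xi)\in V_0\times V_0^*:\xi(v)=1\}$ is an affine bundle over $V_0\setminus0$. Let $\mathcal L$ be its de Rham algebra relative to $V_0$. This is an equivariant commutative dg algebra, flat over $\cO(V_0)$ and concentrated in degrees $0,\ldots,r$ for some $r$. By the Poincar\'e lemma it computes $\RG(V_0\setminus0,\cO)$. In particular $\mathcal L\otimes_{\cO(V_0)}\mathcal L\simeq\mathcal L$. For an $A$-module $M$ put $M_U=M\otimes_{\cO(V_0)}\mathcal L$.

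For an equivariant dg algebra $A'$, let $\cP(A')$ be the dg category of finite-dimensional representations of $G$ with morphisms $\Hom_G(V,V'\otimes A')$. Its dg modules are the equivariant dg $A'$-modules. The restriction functor $\perf\cX\to\perf\cX_0$ is Morita equivalent over $\K[t]$ to $\cP(A_U)\to\cP((A/J)_U)$.

Let $F^k\subset C=C(\cP(A_U))$ be spanned by the chains with at least $k$ entries from $J_U$. These are dg $\Lambda_m$-submodules, and $C/F^1=C(\cP((A/J)_U))$. The quotient $F^k/F^{k+1}$ is the weight $k$ part of the Hochschild complex of the associated graded category. By Lemma \ref{cartan}, $\Tot(F^k/F^{k+1})$ is acyclic for $k\ge1$. By Lemma \ref{lim}~i), it remains to show that
\begin{equation}\label{bound}
\rH^j(F^k)=0\quad\text{for } j>r+1-k.
\end{equation}

Let $C'$ be the Hochschild complex of $\cP(A)$ with coefficients in $\cP(A_U)$, filtered in the same way. A chain in $F^kC'$ has a coefficient of degree at most $r$ and at least $k-1$ bar entries, each of degree $-1$. So (\ref{bound}) holds for $C'$.

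We claim that $C'\to C$ is a filtered quasi-isomorphism. Let $A'$ be the Rees algebra of $A\supset J\supset0$, which is flat over $\K[s]$. Since $\mathcal L$ is idempotent, $\cP(A'_U)\otimes_{\cP(A')}\cP(A'_U)\simeq\cP(A'_U)$. Consequently $\cP(A')$ and $\cP(A'_U)$ have the same Hochschild homology over $\K[s]$ with coefficients in $\cP(A'_U)$. These two Hochschild complexes are the Rees complexes of $C'$ and $C$. \epf

\subsection{} Next we consider abstract blow-ups.

\begin{proposition}\label{blow}
Let $G$ be reductive and let $\pi:\widetilde X\to X$ be a proper morphism of $G$-schemes. Suppose that $\pi$ is an isomorphism outside a closed invariant subscheme $Y\subset X$, and put $\widetilde Y=\pi^{-1}(Y)$. Then there is an exact triangle
\[
\CP([X/G])\to\CP([\widetilde X/G])\oplus\CP([Y/G])\to\CP([\widetilde Y/G]).
\]
\end{proposition}
\pf Let $I$ be the ideal of $Y$, let $Y_k$ be defined by $I^k$, and let $\widetilde Y_k=\pi^{-1}(Y_k)$. Let $N_k$ be the total fiber of the square of Hochschild complexes of the quotients of $X,\widetilde X,Y_k,\widetilde Y_k$ by $G$. We must show that $\Tot N_1$ is acyclic. By Proposition \ref{nil}, the tower $\Tot N_k$ is constant.

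For a $G$-scheme $V$ over $X$, let $\cH_V$ be the direct image of $\cO_{LV}$ on $G\times X$. By (\ref{loop}), $N_k=\RG(G\times X,\mathcal N_k)^G$, where $\mathcal N_k$ is the total fiber of the corresponding square of complexes $\cH_V$. The $\mathcal N_k$ are uniformly bounded above, and $G\times X$ has finite cohomological dimension. By Lemma \ref{lim}~i) it is enough to show that their cohomology sheaves form pro-zero towers.

Call a map of uniformly bounded above towers a pro-equivalence if its cone has pro-zero cohomology sheaves. We use a standard consequence of the Artin-Rees lemma: if $A\to A'$ is a map of noetherian rings, $I\subset A$ is an ideal and $M$ is a finite $A'$-module, then
\begin{equation}\label{ar}
\{\operatorname{Tor}^A_j(M,A/I^k)\}_k\ \text{ is pro-zero for } j>0.
\end{equation}
(Compare $A/I^k$ with the Koszul complexes on powers of generators of $I$.) It follows that $\cO_{Y_k}\otimes_{\cO_X}\cO_{Y_k}\to\cO_{Y_k}$ is a pro-equivalence. Since $Y_k$ is invariant, we have an identity of derived schemes
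\[
LX\times_XY_k=(G\times Y_k)\times_{Y_k\times Y_k}(Y_k\times_XY_k).
\]
So, by base change, $\cH_X\otimes_{\cO_X}\cO_{Y_k}\to\cH_{Y_k}$ is a pro-equivalence. The same argument applies to $\widetilde Y_k\subset\widetilde X$. Moreover $\pi^*\cO_{Y_k}\to\cO_{\widetilde Y_k}$ is a pro-equivalence by (\ref{ar}). By the projection formula, $\cH_{\widetilde X}\otimes_{\cO_X}\cO_{Y_k}\to\cH_{\widetilde Y_k}$ is one as well.

Thus $\mathcal N_k$ is pro-equivalent to $\cF\otimes_{\cO_X}I^k$, where $\cF$ is the fiber of $\cH_X\to\cH_{\widetilde X}$. The complex $\cF$ is bounded above. Its cohomology sheaves are coherent, because $\pi$ is proper, and they are supported on $G\times Y$. Each of them is killed by a power of $I$. Now (\ref{ar}) shows that $\cF\otimes I^k$ has pro-zero cohomology sheaves. \epf

\subsection{} The last property is d\'evissage.

\begin{proposition}\label{dev}
For any closed immersion $i:\cZ\to\cX$ of quotient stacks, the map $i_*:\CP(\coh\,\cZ)\to\CP(\coh_\cZ\cX)$ is a quasi-isomorphism.
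\end{proposition}
\pf Suppose first that $\cZ$ is smooth. Let $\cB=\perf\cZ=\coh\,\cZ$. Let $\cE$ have the same objects, with $\cE(F,F')=\mathrm R\!\Hom(i_*F,i_*F')$. It is Morita equivalent to $\coh_\cZ\cX$. Replacing $\cE$ by a quasi-equivalent semi-free extension of $\cB$ over $\K[t]$, we may assume $\cB\subset\cE$. Let $M$ be the $\cB$-bimodule $\cE/\cB$.

Let $F_k\subset C(\cE)$ be spanned by the chains with at most $k$ entries outside $\cB$. This is an exhaustive filtration by dg $\Lambda_m$-submodules, and $F_0=C(\cB)$. The quotient $F_k/F_{k-1}$ is the weight $k$ part of the Hochschild complex of the square-zero extension $\cB\oplus M$. By Lemma \ref{cartan}, $\Tot F_0\to\Tot F_k$ is a quasi-isomorphism for all $k$. By Lemma \ref{lim}~ii), it remains to bound the cohomology of the $F_k/F_{k-1}$ from below uniformly in $k$.

Let $C_k$ be the Hochschild complex of $\cB$ with coefficients in the $k$-th derived tensor power of $M[1]$ over $\cB$. Then $F_0=C_0$. For $k\ge1$, the chains in $F_k/F_{k-1}$ with $a_0\in M$ form a subcomplex quasi-isomorphic to $C_k[-1]$. The quotient is quasi-isomorphic to $C_k$. So it is enough to bound $C_k$.

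The bimodule $M[1]$ defines a colimit preserving endofunctor $\Psi$ of the derived category of $\cZ$. For $F\in\cB$ we have $\Psi(F)=\operatorname{Cone}(F\to i^!i_*F)[1]$. If $F$ is a coherent sheaf, then $i^!i_*F$ lies in degrees $\ge0$ and its zeroth cohomology is $F$. Hence $\Psi(F)$ lies in degrees $\ge0$. Taking extensions and filtered colimits, we see that $\Psi$ is left t-exact, and so is $\Psi^k$.

Let $\mathcal K_k$ be the kernel of $\Psi^k$. Choose a smooth surjection $a:V\to\cZ$ from an affine scheme. The morphism $a$ is affine, so
\[
\RG(V\times V,\mathcal K_k)=\RG(V,a^*\Psi^k(a_*\cO_V))
\]
lies in degrees $\ge0$. Therefore so does $\mathcal K_k$. The diagonal of the smooth stack $\cZ$ has finite Tor-dimension $d$. Hence $C_k=\RG(\cZ,\Delta^*\mathcal K_k)$ has no cohomology below degree $-d$, as required.

If only $\cZ_{\rm red}$ is smooth, apply this case to its immersions into $\cZ$ and $\cX$. In general we use noetherian induction. Let $\cZ_1$ be the singular locus of $\cZ_{\rm red}$. The inductive hypothesis, applied to $\cZ_1\subset\cZ$ and $\cZ_1\subset\cX$, gives $\CP(\coh_{\cZ_1}\cZ)\simeq\CP(\coh_{\cZ_1}\cX)$. The claim holds on the complement of $\cZ_1$, and the localization triangles complete the proof. \epf

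\section{Twisted cyclic homology of singular schemes}

\subsection{} For a scheme $X$ of finite type define
\[
\HDR^k(X,f)=\mathbb H^k_{\rm cdh}\Big(X;\,\Omega^*[\tau],\,d-\sum\tau_i\,df_i\Big),
\]
with $A_m$ acting by $\tau_i$ and $\partial_i=\partial/\partial\tau_i-f_i$. Cohomology in the cdh topology ignores nilpotents. It has Mayer-Vietoris sequences for open covers and for abstract blow-ups. For smooth $X$ one has $\rH^p_{\rm cdh}(X,\Omega^q)=\rH^p(X,\Omega^q_X)$ \cite{CHW}, so we recover the groups in (\ref{sh}). By resolution of singularities, only finitely many of the groups $\rH^p_{\rm cdh}(X,\Omega^q)$ are nonzero for any given $X$.

\begin{theorem}\label{mt1}
For every scheme $X$ of finite type over $\K$ there is a natural isomorphism of $A_m$-modules
\[
\HP_{\eo}(\perf X,f)\simeq\bigoplus_{\keo}\HDR^k(X,f).
\]
If $X$ is closed in a smooth quasi-projective $Y$ to which $f$ extends, then
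\[
\HP_{\eo}(\coh\,X,f)\simeq\bigoplus_{\keo}\HDR^k(Y,Y\setminus X;f).
\]
\end{theorem}

Every quasi-projective $X$ has such an embedding, with $Y$ open in $\mathbb P^N\times\Am$.

\medskip
\pf Give $\Omega'=(\Omega^{-*},0)$ the action of $\Lambda^{\rm ext}_m$ defined by
\[
B=d,\qquad\beta_i=-df_i,\qquad e_i=f_i,\qquad E_i=\tfrac12df_i\cdot d.
\]
For any commutative $\K[t]$-algebra the Hochschild-Kostant-Rosenberg map $\varepsilon:C\to\Omega'$ is $\Lambda_m^{\rm ext}$-linear. This is the computation used in \cite[Sect.~4.2.3]{Sh}, and it does not involve smoothness. The functor $\RG_{\rm cdh}(-,\Omega')$ satisfies Zariski descent. So $\varepsilon$ extends from affine schemes to a natural morphism
\begin{equation}\label{hkr}
\CP(X)\to\Tot\RG_{\rm cdh}(X,\Omega').
\end{equation}

We identify the cohomology of the target as in \cite[Sect.~4.2.4, 4.2.5]{Sh}. The operator $uE_i$ is the commutator of the differential with $\frac12f_i\cdot d$, so it acts by zero on cohomology. Rescaling $q$-forms by $u^{-q}$ turns the differential into the twisted de Rham differential. This gives the right-hand side of the first formula.

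For smooth $X$ the map (\ref{hkr}) is a quasi-isomorphism, by (\ref{sh}). Both sides ignore nilpotents and send abstract blow-ups of quasi-projective schemes to exact triangles, by Propositions \ref{nil} and \ref{blow}. Resolution of singularities and induction on dimension prove the claim for quasi-projective $X$. Both sides satisfy Zariski descent (for $\CP$ see \cite{K1}), which gives the general case.

Finally, Proposition \ref{dev} and localization identify $\CP(\coh\,X)$ with the fiber of $\CP(Y)\to\CP(Y\setminus X)$. The second formula follows from the naturality of (\ref{hkr}). \epf

\subsection{} We will need to know how vector bundles act.

\begin{proposition}\label{mult}
Let $\phi:X\to P$ be a morphism to a smooth quasi-projective variety and let $V$ be a vector bundle on $P$. Under the first isomorphism of Theorem \ref{mt1}, $[\phi^*V]$ acts as multiplication by $\phi^*\mathrm{ch}(V)$.
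\end{proposition}
\pf Let $\cA$ be a dg $\K[t]$-category and $\cB$ a dg category over $\K$. The shuffle product $sh$ and the cyclic shuffle product $sh'$ give a natural chain map $sh+u\,sh'$ for the differentials $b+uB$ \cite{GJ}, \cite[Sect.~4.3]{Lo}. It commutes with the $\beta_i$, by the same matching of words as in Lemma \ref{cartan}. So it pairs $\CP(\cA)$ and the negative cyclic complex of $\cB$ into $\CP(\cA\otimes\cB)$.

Apply naturality to the functor $\K\to\perf P$ given by $V$. We find that $[\phi^*V]$ acts as the product with the cyclic Chern character of $V$, followed by restriction to the graph of $\phi$. Under $\varepsilon$ this Chern character becomes $\mathrm{ch}(V)$ \cite{We}.

It remains to compare the products. On affine schemes, counting cyclic shuffles shows that $\varepsilon$ transforms $sh+u\,sh'$ into
\[
\alpha\otimes\gamma\mapsto\alpha\wedge\gamma\pm\tfrac u2\,d\alpha\wedge d\gamma.
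\]
The second term has the natural null-homotopy $\alpha\otimes\gamma\mapsto\pm\frac12\deg(\gamma)\,d\alpha\wedge\gamma$, which anticommutes with the operators $df_i\wedge$. The target of (\ref{hkr}) for $X\times P$ satisfies Zariski descent in each variable. So the two products agree for all $X$ and $P$. \epf

\subsection{}\label{rh} An $A_m$-module becomes a $\mathcal D$-module on $\Am$ if $t_i$ acts as $-\partial_i$ and $\partial/\partial t_i$ acts as $\tau_i$. Call the module \emph{Laplace-regular} if this $\mathcal D$-module is regular holonomic. Such modules have finite length and are closed under subquotients and extensions.

For smooth $X$ of pure dimension, the $\mathcal D$-module associated with $\HDR^k(X,f)$ is $\mathcal H^{k-\dim X}(f_+\cO_X)$ \cite{DMSS}, which is regular holonomic \cite{HTT}. By the Mayer-Vietoris sequences, $\HDR^k(X,f)$ is Laplace-regular for all $X$.

Let $\K=\C$. For smooth $X$ the analytic de Rham functor takes the complex of $\mathcal D$-modules defined by $\Omega_X^*[\tau]$ to $\mathrm Rf_*\C_X$ \cite{HTT}, naturally in $X$. Both complexes satisfy descent along smooth proper hypercovers in the cdh topology. Hence for all $X$ the module $\HDR^k(X,f)$ corresponds naturally to $\pH^k(\mathrm Rf_*\C_X)$. The second formula of Theorem \ref{mt1} likewise corresponds to $\mathrm Rf_*\omega_X$, where $\omega_X$ is the topological dualizing complex.

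\section{Twisted cyclic homology of quotient stacks}

\subsection{} Let $X$ be a $G$-scheme. Choose open subsets $U_1\subset U_2\subset\cdots$ of representations of $G$ on which the action is free, with quasi-projective quotients and with complements of codimension tending to infinity. Put
\[
\HDR^k([X/G],f)=\HDR^k(X\times^GU_l,f)\quad(l\gg k),\qquad\widehat\rH([X/G])=\prod_k\HDR^k([X/G],f).
\]
This is independent of the choices and functorial, by the double fibration argument of \cite{EG}. That argument uses homotopy invariance, and the fact that removing a subset of large codimension does not affect low degrees. Both are classical for smooth $X$ and extend to singular $X$ by equivariant resolution. We grade $\widehat\rH$ by the parity of $k$, and let $R(G)$ act through the Chern character.

Let $T$ be a torus. For a closed subgroup $S\subset T$, let $I_S$ be the kernel of $R(T)\to R(S)$. If $S$ acts trivially on a $T$-scheme $Y$, put
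\[
\sD_S(Y)=\text{the $I_S$-adic completion of }\ R(T)\otimes_{R(T/S)}\widehat\rH([Y/(T/S)]).
\]
For a $T$-scheme $X$ and subgroups $S'\subset S$ we have pullback maps
\[
\sD_S(X^S)\to\sD_{S'}(X^S)\leftarrow\sD_{S'}(X^{S'}).
\]
Define $\mathrm{DR}_T(X,f)\subset\prod_S\sD_S(X^S)$ to consist of the families $(s_S)$ such that $s_S$ and $s_{S'}$ have the same image whenever $S'\subset S$. For trivial $T$ this is $\bigoplus_k\HDR^k(X,f)$.

\begin{theorem}\label{mt2}
Let $X$ be a $GL_n$-scheme with invariant functions $f$, let $T\subset GL_n$ be the diagonal torus, and let $W$ be the Weyl group. There is a natural isomorphism of $\mathbb Z/2$-graded $A_m\otimes R(GL_n)$-modules
\[
\HP_*(\perf[X/GL_n],f)\simeq\mathrm{DR}_T(X,f)^W.
\]
This module is finitely generated, and it is the union of its Laplace-regular $A_m$-submodules.
\end{theorem}

Every quotient stack is covered, since $[X/G]=[(GL_n\times^GX)/GL_n]$ for $G\subset GL_n$.

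Now let $\K=\C$ and $\cX=[X/G]$. Let $\mathcal{KU}(\cX,f)$ be the 2-periodic complex of sheaves on $\C^m$ associated with the presheaf $O\mapsto KU_{G_c}(f^{-1}(O))\otimes\C$. It does not depend on the presentation of $\cX$. Its stalks may be infinite-dimensional, so we extend perverse cohomology to all complexes of sheaves by
\[
\pH^j(\cF)=\varinjlim_{P\to\cF}\pH^j(P).
\]
The colimit runs over the filtered $\infty$-category of bounded algebraically constructible complexes mapping to $\cF$. This is a cohomological functor to ind-perverse sheaves. It commutes with direct sums of shifts of a fixed constructible complex $P$. Indeed, $\mathrm R\!\Hom(P',-)$ does so for constructible $P'$, as one sees from a finite triangulation adapted to $P$ and $P'$.

\begin{theorem}\label{mt3}
For every quotient stack $\cX$ over $\C$, the module $\HP_{\eo}(\perf\cX,f)$ corresponds to $\pH^{0/1}(\mathcal{KU}(\cX,f))$ under the Laplace transform and the Riemann-Hilbert correspondence.
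\end{theorem}

\noindent{\bf Proof of Theorems \ref{mt2} and \ref{mt3}.} We list some properties shared by the two sides of Theorem \ref{mt3}. We then show that they imply the conclusions of Theorem \ref{mt2}.

\subsubsection{} By a \emph{theory} we mean a contravariant functor $h$ from quotient stacks over $\Am$ to $\mathbb Z/2$-graded $A_m$-modules, with a natural $A_m$-linear action of $K_0$, that has the following properties.
\begin{enumerate}
\item[(a)] It ignores nilpotents. Each square as in Proposition \ref{blow} gives a natural $K_0$-linear long exact Mayer-Vietoris sequence.
\item[(b)] A closed immersion $i:\cZ\to\cX$ of smooth stacks gives a $K_0(\cX)$-linear long exact sequence
\[
\cdots\to h(\cZ)\xrightarrow{i_*}h(\cX)\to h(\cX\setminus\cZ)\to\cdots,
\]
natural for transversal base change. Moreover $i^*i_*=\lambda_{-1}(N^\vee)$, where $N$ is the normal bundle.
\item[(c)] The natural maps
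\[
h(Y)\otimes R(S)\to h(Y\times BS),\qquad R(T)\otimes_{R(GL_n)}h([X/GL_n])\to h([X/T])
\]
are bijective when $Y$ is smooth affine, $S$ is diagonalizable and $X$ is smooth.
\item[(d)] On quasi-projective schemes $h$ is naturally isomorphic to $\bigoplus_k\HDR^k$, and vector bundles act as in Proposition \ref{mult}.
\end{enumerate}

\subsubsection{} The functor $\HP_*$ is a theory. Properties (a) and (d) have been proved. The sequence in (b) comes from Proposition \ref{dev} and localization. The formula for $i^*i_*$ holds because the truncations of its kernel filter this functor, linearly over $\K[t]$, with quotients $\Lambda^jN^\vee[j]\otimes-$.

The category $\perf(Y\times BS)$ is a direct sum of copies of $\perf Y$ indexed by the characters of $S$. The Hochschild homology of $Y$ is bounded, so Lemma \ref{lim}~ii) gives the first half of (c).

For the second half, consider an affine bundle of rank $r$ over a smooth quotient stack $\cX$. It is the complement of a hyperplane bundle $\mathbb P'$ in a projective bundle $\mathbb P$, and $\mathbb P'$ is cut out by a section of $\cO(1)$. Put $y=[\cO(-1)]$. The standard semiorthogonal decompositions give
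\[
\HP_*(\mathbb P)=\bigoplus_{j=0}^{r}y^j\HP_*(\cX),\qquad\HP_*(\mathbb P')=\bigoplus_{j=0}^{r-1}y^j\HP_*(\cX).
\]
By the projection formula, $i_*$ sends $y^ja$ to $(1-y)y^ja$. So (b) shows that the affine bundle has the same $\HP_*$ as $\cX$.

Let $\mathbf B\supset T$ be a Borel subgroup. The map $[X/T]\to[X/\mathbf B]$ is an iterated affine bundle, and $[X/\mathbf B]\to[X/GL_n]$ is an iterated projective bundle. Thus $\HP_*([X/T])$ is the direct sum of the subspaces $\chi_1^{a_1}\cdots\chi_n^{a_n}\HP_*([X/GL_n])$ with $0\le a_j\le n-j$. Here the $\chi_j$ are the coordinate characters of $T$. These monomials form a basis of $R(T)$ over $R(GL_n)$, which proves (c).

\subsubsection{} For $\K=\C$, the $A_m$-modules corresponding to $\pH^*(\mathcal{KU})$ also form a theory. It suffices to work with the presheaves on semialgebraic open sets $O$. Their preimages have the homotopy type of finite $G_c$-CW complexes.

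Over such an $O$ an abstract blow-up square is a homotopy pushout of $G_c$-spaces, which gives (a). Property (b) is the equivariant Thom isomorphism \cite{Se}. It is made natural in $O$ by the deformation to the normal cone, which is a construction over $\Am$. Property (c) consists of the formula for a trivial action and the projective bundle theorem \cite{Se}. For a scheme $X$ the Chern character identifies $\mathcal{KU}(X,f)$ with $\bigoplus_k\mathrm Rf_*\C_X[2k]$. By Section \ref{rh} this gives (d), after rescaling the summands by powers of $2\pi i$.

Both theorems will therefore follow once we prove Theorem \ref{mt2} with an arbitrary theory $h$ in place of $\HP_*$.

\subsubsection{}\label{four} Let $T$ be a torus and write $M(X)=h([X/T])$. For a closed subgroup $S\subset T$, let $\Sigma_S\subset R(T)$ be the multiplicative set generated by the elements $1-\chi$, where $\chi$ is a character that is nontrivial on $S$. We claim that the following hold for every $T$-scheme $X$.
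\begin{enumerate}
\item[(1)] $M(X)$ is finitely generated over the noetherian ring $A_m\otimes R(T)$ and is a union of Laplace-regular $A_m$-submodules.
\item[(2)] If $S$ acts trivially on $X$, then $R(T)\otimes_{R(T/S)}h([X/(T/S)])\simeq M(X)$.
\item[(3)] Pullback to the schemes $X\times^TU_l$ identifies the $I_1$-adic completion of $M(X)$ with $\widehat\rH([X/T])$. Here $I_1$ is the augmentation ideal.
\item[(4)] The kernel and cokernel of $M(X)\to M(X^S)$ are killed by an element of $\Sigma_S$.
\end{enumerate}

Call $X$ \emph{elementary} if $X=Y\times T/S'$, with $Y$ smooth affine and acted on trivially. By (c), $M(X)=h(Y)\otimes R(S')$ in this case. Thomason's generic slice theorem \cite[Prop.~4.10]{Th} says that a nonempty reduced $T$-scheme contains a nonempty elementary open subset. So a smooth $X$ has a finite filtration by invariant open subsets with elementary differences. For a singular reduced $X$, equivariant resolution gives a square as in (a) whose other three corners are smooth or of smaller dimension. Hence a statement that passes through the sequences in (a) and (b) need only be checked for elementary $X$.

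The properties in (1) are stable under subquotients and extensions. They hold for elementary $X$ by (d) and Section \ref{rh}. Claim (2) passes through the sequences because $R(T)$ is free over $R(T/S)$, and it is clear for elementary $X$.

In (3), the ideal $I_1$ acts nilpotently on each $h(X\times^TU_l)$, by (d). So the completion of $M(X)$ maps to $\lim_lh(X\times^TU_l)=\widehat\rH([X/T])$. Completion at a central ideal is exact on finitely generated modules over a noetherian ring, by the Artin-Rees lemma. The limit over $l$ is also exact, since its terms have finite length. So we may take $X$ elementary. The K\"unneth formula then reduces (3) to the fact that the Chern character identifies the completion of $R(S')$ with $\prod_k\HDR^k(BS')$.

For (4), it is enough by (1) to show that the map becomes bijective after inverting $\Sigma_S$. Abstract blow-up squares restrict to such squares on fixed loci, so we may assume that $X$ is smooth. Then $X^S$ is smooth too. An elementary stratum of $X\setminus X^S$ has $S\not\subset S'$, so $R(S')$ is killed by an element of $\Sigma_S$. By (b), $i_*:M(X^S)\to M(X)$ becomes bijective.

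It remains to see that $i^*i_*=\lambda_{-1}(N^\vee)$ becomes bijective. By (b) this can be checked on elementary strata of $X^S$. We may choose them so small that $N^\vee$ is a sum of characters on each. These characters are nontrivial on $S$, so $\lambda_{-1}(N^\vee)$ restricts to an element of $\Sigma_S$. This proves (4).

\subsubsection{} We now show that $M(X)\simeq\mathrm{DR}_T(X,f)$. Write $M=M(X)$, $M^S=M(X^S)$ and $R=R(T)$. Apply (2), and then (3) for the torus $T/S$. This identifies $\sD_S(Y)$ naturally with the $I_S$-adic completion of $M(Y)$. So $E:=\mathrm{DR}_T(X,f)$ consists of compatible families of elements $s_S$ in the $I_S$-adic completions of the $M^S$. Restriction gives a map $M\to E$.

First note that every finitely generated $A_m\otimes R$-module $L$ satisfies
\begin{equation}\label{krull}
L\hookrightarrow\prod_\fm\widehat L_\fm,
\end{equation}
where $\fm$ runs over the maximal ideals of $R$ and $\widehat L_\fm$ is the $\fm$-adic completion. Indeed, exactness of completion shows that the kernel $L'$ satisfies $L'=\fm L'$ for all $\fm$. If $L'\neq0$, it has a simple quotient. By Quillen's lemma \cite{Qu}, the endomorphisms of that quotient are algebraic over $\K$. So some $\fm$ kills it, a contradiction.

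For a prime $\fp\subset R$, let $S(\fp)$ be the smallest closed subgroup of $T=\operatorname{Spec}R$ containing the zero locus of $\fp$. Then $I_{S(\fp)}\subset\fp$, and $\Sigma_{S(\fp)}$ does not meet $\fp$. By (4), $M$ and $M^{S(\fm)}$ have the same $\fm$-adic completion. So a family $s\in E$ defines elements $s_\fm\in\widehat M_\fm$.

If $\fm\supset I_S$, then $S(\fm)\subset S$. Compatibility then says that $s_S$ and $s_\fm$ have the same image in $\widehat{M^S}_\fm$. By (\ref{krull}) for the modules $M^S/I_S^kM^S$, the $s_\fm$ determine $s$. Thus
\[
M\subset E\subset\prod_\fm\widehat M_\fm.
\]

Suppose that $E\ne M$. Since $R$ is noetherian, there is an $s\in E$ whose class in $E/M$ has as its annihilator in $R$ a prime $\fp=(r_1,\ldots,r_q)$. The element $(r_1s,\ldots,r_qs)\in M^{\oplus q}$ vanishes in every completion of the cokernel of $(r_j):M\to M^{\oplus q}$. By (\ref{krull}) it lies in the image of $M$. Subtracting an element of $M$ from $s$, we may therefore assume that $\fp s=0$.

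Put $S=S(\fp)$. The elements of $M^S$ killed by $\fp$ form a submodule that is already $I_S$-adically complete. By exactness of completion, $s_S$ belongs to it. Choose $\sigma\in\Sigma_S$ as in (4), and choose $a\in M$ restricting to $\sigma s_S$. Then $\fp a$ lies in the kernel of $M\to M^S$, so $\fp\sigma a=0$.

The family $s'=\sigma^2s-\sigma a$ is killed by $\fp$ and has $s'_S=0$. If $\fm\not\supset\fp$, then $s'_\fm=0$. If $\fm\supset\fp$, then $s'_\fm$ lies in the kernel of $\widehat M_\fm\to\widehat{M^S}_\fm$, which is killed by $\sigma$. Hence $\sigma s'=0$, and so $\sigma^3s\in M$. This means that $\sigma^3\in\fp$, which is false. Therefore $E=M$.

\subsubsection{} Finally let $X$ be a $GL_n$-scheme. The ring $R(T)$ is free over $R(GL_n)$. So (a) and equivariant resolution extend the second isomorphism in (c) to singular $X$. This isomorphism is $W$-equivariant, with $W$ acting on the factor $R(T)$. Since $R(T)^W=R(GL_n)$, we obtain
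\[
h([X/GL_n])=h([X/T])^W=\mathrm{DR}_T(X,f)^W.
\]
The finiteness statements follow from (1), because $R(T)$ is finite over $R(GL_n)$. \epf

\subsection{} We conclude with two consequences.

\begin{corollary}\label{dm}
Let $\K$ be algebraically closed. If the quotient stack $\cX$ has finite stabilizers and $I\cX$ is its inertia stack, then
\[
\HP_{\eo}(\perf\cX,f)\simeq\bigoplus_{\keo}\HDR^k(I\cX,f).
\]
\end{corollary}
\pf Write $\cX=[X/GL_n]$. All groups $S'$ that occur in the reduction of Section \ref{four} are finite. So $M(X)$ has finite length and is killed by an ideal of finite codimension in $R(T)$. It is therefore the direct sum of its completions at finitely many elements $g\in T$ of finite order.

Let $S$ be the subgroup generated by $g$. The map $T\to T/S$ is \'etale. By (2), (3) and (4), the completion at $g$ is $\widehat\rH([X^g/(T/S)])=\widehat\rH([X^g/T])$. This product is a finite sum, since it has finite length.

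The stabilizer of $g$ in $W$ is the Weyl group of the centralizer $Z_g$. By the splitting principle, taking $W$-invariants gives the sum of the modules $\widehat\rH([X^g/Z_g])$ over the conjugacy classes of $g$. The stacks $[X^g/Z_g]$ form a disjoint decomposition of $I\cX$. \epf

\begin{corollary}\label{cor}
Let $(\cX,f)$ and $(\cX',f')$ be quotient stacks over $\Am$, for instance quasi-projective schemes. Suppose that a $\K$-linear equivalence of dg categories $\perf\cX\simeq\perf\cX'$ identifies $f_i$ with $f_i'$ in zeroth Hochschild cohomology for all $i$. Then the $\mathbb Z/2$-graded $A_m$-modules that Theorems \ref{mt1}, \ref{mt2}, \ref{mt3} and Corollary \ref{dm} attach to $(\cX,f)$ and $(\cX',f')$ are isomorphic.
\end{corollary}
\pf A $\K[t]$-linear structure on a dg category is a map of $E_2$-algebras over $\K$ from $\K[t]$ to its Hochschild cochains \cite[App.~D.1]{Lu}. In our case these cochains compute the self-extensions of the sheaf $\Delta_*\cO$, so they have no cohomology in negative degrees. Such a map is then determined up to homotopy by the classes of the $t_i$. Hence the equivalence is $\K[t]$-linear and induces an isomorphism on $\HP_*$. \epf

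\end{document}
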